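# Finitely many singular times and analytic singular sets in the thin Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thin Stefan problem in $\mathbb R^{n+1}\times\mathbb R$ with a real analytic obstacle, which includes ice of constant thickness. We prove that the singular times are locally finite for every solution in the plane, and for every rotationally symmetric solution in any dimension.

We also prove three results in all dimensions without symmetry. Wherever a hole opens in the ice, the melting time satisfies a Łojasiewicz gradient inequality, and the singular set is an analytic set in one time slice. The singular set has parabolic dimension at most $n-1$ unless the whole sheet melts at one instant. The times of cubic singularities can locally be covered by $|\log\varepsilon|^C$ intervals of length $\varepsilon$.

## 1. Introduction

The thin Stefan problem describes a thin sheet of ice melting on warm water. Write $x=(y,z)\in\mathbb R^n\times\mathbb R$, with the sheet on $\{z=0\}$. Integrating the temperature in time leads to

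$$
\begin{cases}
\partial_tu=\Delta u,\quad \partial_tu>0&\text{in }\mathscr C_1\cap\{z\neq0\},\\
\min\{-\partial_zu,\ u-\varphi\}=0&\text{on }\mathscr C_1\cap\{z=0^+\},\\
u(y,z,t)=u(y,-z,t)&\text{in }\mathscr C_1:=B_1\times(-1,1).
\end{cases}\tag{1.1}
$$

Throughout, **the obstacle $\varphi=\varphi(y)$ is real analytic**. The ice is the contact set $\Lambda=\{z=0,\ u=\varphi\}$, its thickness is $\mu:=-\partial_zu(y,0^+,t)$, and its relative boundary $\Gamma$ is the free boundary. Constant initial thickness corresponds to $\varphi\equiv0$.

The singular set $\Sigma\subset\Gamma$ was analyzed by Carducci, Colombo and Torres-Latorre [CCT26], building on [DGPT17]. They showed that $\Gamma$ is locally the graph of a $C^1$ melting time $t=\tau(y)$, whose critical points give $\Sigma$. The singular set splits into quadratic points $\Gamma_2$ and cubic points $\Gamma_3$, and has parabolic dimension at most $n$. The singular times have measure zero when $n+1\le4$, and dimension zero when $n+1=2$ and $\varphi$ is smooth.

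For the classical Stefan problem, the bounds of [FRS24, Col25] were recently improved by Long [Lon26], who proved that the singular times have dimension zero in every dimension.

All these are statements of Sard type, and they allow uncountably many singular times. For analytic data one would like to know that there are only *finitely* many. According to [Lon26, Section 1], even countability is open for the classical problem in the plane.

In mean curvature flow, finiteness is known for surfaces of rotation [AAG95]. It was recently proved for mean convex flows whose singularities are spheres or necks [FHW26], through a Łojasiewicz inequality conjectured in [CM19]. For the planar elliptic obstacle problem, analytic structure of the singular set goes back to Sakai [Sak91]. We prove results of this kind for (1.1).

### 1.1. Main results

**Theorem 1.1.** *Let $u$ solve (1.1). Assume that $n=1$, or that $u$ is rotationally symmetric in $y$. Then every compact set $K\subset\mathscr C_1$ meets $\Sigma$ at only finitely many times.*

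*More precisely, unless $\Gamma=B_1'\times\{t_0\}$ for some $t_0$, the set $\Sigma\cap K$ is contained in finitely many points if $n=1$, and in finitely many spheres $\{|y|=r_i,\ t=t_i\}$, $r_i\ge0$, if $n\ge2$.*

The other results need no symmetry and hold for every $n$. The first concerns the points where the ice is pierced. They may be arbitrarily degenerate.

**Theorem 1.2.** *Let $u$ solve (1.1), and let $y_0$ be a local minimum of $\tau$, with $t_0=\tau(y_0)$. Then there are $c>0$ and $\vartheta\in(\frac12,1)$ such that*
$$|\nabla\tau(y)|\ge c\,(\tau(y)-t_0)^{\vartheta}\qquad\text{near }y_0 .$$
*Moreover, $\mu(\cdot,t_0)$ is real analytic near $y_0$, and $\Sigma=\{\mu(\cdot,t_0)=0\}\times\{t_0\}$ near $(y_0,t_0)$.*

At a cubic point $(y_0,t_0)$, all derivatives of $\mu(\cdot,t)$ at $y_0$ converge as $t\uparrow t_0$. The limits define a formal power series $\widehat P$, the *thickness series*, which starts with a quadratic form $q\ge0$. Set $j=\dim\ker q$. We distinguish two kinds of points.

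- The point is of *finite type* if a smooth function $P$ with Taylor series $\widehat P$ satisfies $|\nabla P(y)|\ge c|y|^N$ near $0$, for some $c,N>0$.
- The point is *flat* if $j\ge1$ and $\operatorname{red}\widehat P=0$. Here $y=(y',y'')$ with $y''\in\ker q$, and $\operatorname{red}P(y'')$ is the critical value of $P(\cdot,y'')$. If $j=n$, then $\operatorname{red}P=P$.

**Theorem 1.3.** *Let $u$ solve (1.1) and let $(y_0,t_0)\in\Gamma_3$.*

1. *If the point is of finite type, it is isolated in $\Sigma$.*
2. *If it is flat, then near it $\Sigma$ is a $j$-dimensional real analytic submanifold of $\{t=t_0\}$.*

*In particular, if $j\le1$, the point is isolated or $\Sigma$ is locally an analytic arc in one time slice.*

**Theorem 1.4.** *Let $u$ solve (1.1). Then either $\Gamma=B_1'\times\{t_0\}$ for some $t_0$, or $\dim_{\rm par}(\Sigma)\le n-1$.*

**Theorem 1.5.** *Let $u$ solve (1.1) and let $K\subset\mathscr C_1$ be compact. For all small $\varepsilon>0$, the times of the points of $\Gamma_3\cap K$ can be covered by $|\log\varepsilon|^{C}$ intervals of length $\varepsilon$, where $C$ depends only on $n$.*

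We do **not** obtain finiteness for every solution in the physical dimension $n+1=3$. The table shows what is proved there and what remains open.

| Singular point, $n=2$ | $\Sigma$ near the point |
|---|---|
| quadratic, blow-up positive definite in $y$ | a point (Proposition 6.2) |
| cubic, $q\ne0$ | a point or an analytic arc, at one time |
| cubic, $q=0$, of finite type or a local minimum of $\tau$ | an analytic set, at one time |
| all other points | open |

### 1.2. Strategy of the proofs

We compare $\tau$, which is only $C^1$, with the smooth thickness that the ice would have if nearby holes were ignored.

**Averaging.** Translations and dilations give solutions of the linearized problem. If a combination of them dominates a multiple of $\partial_tu$ at one time, then it controls $\nabla\tau$ at later times. Comparisons of this kind go back to [Caf77, ACS08].

We use the contrapositive. At a singular point no combination is dominant, so by convex separation all these functions have almost zero mean with respect to one probability measure. At its barycenter, the smooth thickness and its gradient almost vanish. The Łojasiewicz inequality for analytic functions then gives Theorem 1.2.

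**Cubic points.** Here holes may accumulate from the past. A stopping argument shows that all singular points at distance $\rho$ are critical zeros of one smooth function, analytic in $y$, up to an error $e^{-\rho^{-\alpha}}$. This gives Theorem 1.3(1). With Yomdin's approach to near-critical values [Yom83], it also gives Theorem 1.5.

**Unique continuation.** Holes that opened at most a time $\varepsilon$ ago change the thickness series by $e^{-c/\varepsilon}$. At a flat point, propagation of smallness then forces these holes to be much younger, and therefore absent.

The resulting alternative in Theorem 1.3 parallels the one for necks in [FHW26]. Our proof needs no holomorphic extension of the free boundary.

### 1.3. Organization of the paper

Section 2 contains the preliminaries. Section 3 proves the averaging lemma and Theorem 1.2. Sections 4 and 5 treat cubic points. Section 6 treats quadratic points and completes the proofs.

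## 2. Preliminaries

### 2.1. Notation

We write $B_r\subset\mathbb R^{n+1}$ and $B_r'\subset\mathbb R^n$ for balls. We set $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$ and $\mathscr C_r=B_r\times(-r^2,r^2)$. The symbol $O(\rho^\infty)$ means $O(\rho^N)$ for every $N$. Solutions have the regularity assumed in [CCT26, Section 2.2].

Near any point, $\varphi$ has a harmonic extension that is even in $z$. Subtracting it changes neither $\Lambda$ nor $\mu$. So in local arguments **we assume $\varphi\equiv0$**, and we write $f(y,t):=u(y,0,t)\ge0$.

### 2.2. Basic properties of solutions

We use the following known facts.

**(P1)** The solution $u$ is locally Lipschitz in $(x,t)$, and $\mu$ is continuous [DGPT17, PZ19]. Locally $\partial_tu\ge c_0|z|$ with $c_0>0$ [CCT26, Lemma 2.1].

**(P2)** Near a free boundary point, $\Lambda=\{t\le\tau(y)\}$ with $\tau\in C^1$, and $\Sigma$ is the graph of $\tau$ over $\{\nabla\tau=0\}$ [CCT26, Proposition 6.1].

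**(P3)** We have $\Sigma=\Gamma_2\cup\Gamma_3$ [CCT26, Lemma 2.2]. The set $\Gamma_3$ is closed, by upper semicontinuity of the frequency [DGPT17].

If $0\in\Gamma_2$, then $\|u-p\|_{L^\infty(Q_r)}=o(r^2)$, where $p(x)\not\equiv0$ is a harmonic quadratic form, even in $z$ and nonnegative on $\{z=0\}$ [CCT26, Proposition 3.1].

For every solution and every unit vector $e\in\mathbb R^n$, we have $\partial_{ee}u\ge-C_n\|u\|_{L^\infty(Q_1)}$ in $Q_{3/4}$ [CCT26, Lemma 4.2].

**(P4)** There are $\alpha,\eta\in(0,1)$, depending only on $n$, such that if $0\in\Gamma_3$, then for small $r$ and $|y|$,
$$\|u-p\|_{L^\infty(Q_r)}\le Cr^{3+\alpha},\qquad \tau(y)\ge-|y|^{2+\eta}.$$
Here $p=-|z|\,(q(y)-at+bz^2)$, where $q\ge0$ is a quadratic form and $a\ge c_0$. The constants are uniform on compact subsets of $\Gamma_3$. See [CCT26, Theorem 7.1, Remark 7.10 and the proof of Proposition 8.1].

We record two consequences.

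First, a quadratic point is never the vertex of a truncated open cone contained in its time slice of $\Lambda$. Otherwise $p$ would vanish on $\{z=0\}$, and hence everywhere.

Second, $u$ is supercaloric, and caloric off $\Lambda(u)$. So if $\tilde u$ is another solution, then $u-\tilde u$ is subcaloric off $\Lambda(u)$ and nonpositive on it. In particular $(u-\tilde u)_+$ is subcaloric.

### 2.3. Two estimates

The first estimate is the standard Gaussian bound. If $0\le v\le M$ is subcaloric in $B_R\times[0,s^2]$ and $v(\cdot,0)\le\varepsilon$, then
$$v\le\varepsilon+CMe^{-cR^2/s^2}\qquad\text{in }B_{R/2}\times[0,s^2].\tag{2.1}$$

The second is a form of the usual barrier argument, see [ACS08] and [CCT26, Lemma 7.7].

**Lemma 2.1.** *Let $v$ be continuous in $\overline{Q_\ell}$. Suppose it is subcaloric outside a closed subset of $\{z=0\}$ on which $v\le0$. If $v\le\varepsilon-\sigma|z|$, where $\sigma>0$ and $\varepsilon\le\sigma\ell/(n+2)$, then $v(0,0)\le0$.*

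*Proof.* The function $\Phi=\frac{\sigma}{(n+2)\ell}\big(|y|^2-t-(n+1)z^2\big)$ is supercaloric, and nonnegative on $\{z=0\}$. On the parabolic boundary $|x|^2-t\ge\ell^2$, so there $\Phi\ge\frac{\sigma\ell}{n+2}-\sigma|z|\ge v$. Hence $v\le\Phi$ in $Q_\ell$. ∎

### 2.4. Removing the holes

The caloric Poisson kernel of $\{z>0\}$ is
$$k(y,z,s)=\frac zs\,(4\pi s)^{-\frac{n+1}2}e^{-(|y|^2+z^2)/4s}.$$
It is entire in $y$. If $d=|\operatorname{Re}y|$ and $s$ are bounded and $|\operatorname{Im}y|\le d/2$, its derivatives of order $i$ satisfy
$$|D^ik(y,z,s)|\le C_i\,d^{-n-2-2i}e^{-d^2/8s}.\tag{2.2}$$

Let $D\subset\mathbb R^n$ be a bounded open set over which $f$ vanishes at early times. For $z>0$ define
$$w_D(y,z,t)=\int_D\int_{\tau(\tilde y)<\tilde t<t}k(y-\tilde y,z,t-\tilde t)\,f(\tilde y,\tilde t)\,d\tilde t\,d\tilde y,\qquad U_D=u-w_D .$$
Then $0\le w_D\le\sup f$, and $U_D$ vanishes on $\{y\in D,\ z=0\}$. So the odd extension of $U_D$ is caloric over $D$. We write
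$$U_D=z\,m_D,\qquad A_D(y,t)=-m_D(y,0,t),$$
where $m_D$ is smooth and even in $z$. The function $A_D$ is analytic in $y$. It equals $\mu$ until the first hole opens in $D$.

Over $D$, the even extension of $w_D$ solves $(\partial_t-\Delta)w_D=2(\mu-A_D)\delta_{\{z=0\}}$. Where $f=0$, we have $\partial_zw_D\ge0$, that is, $\mu\le A_D$. Where $f>0$, we have $\mu=0$. Therefore, over $D$,
$$\mu\le A_D\ \text{ on }\Lambda,\qquad(\partial_t-\Delta)w_D\le2\,(A_D)_-\,\delta_{\{z=0\}}.\tag{2.3}$$

## 3. The averaging lemma and the Łojasiewicz inequality

### 3.1. The averaging lemma

**Lemma 3.1.** *Let $u$ be a solution in $\mathscr C_2$ with $\|u\|_{C^{0,1}}\le L$ and $\partial_tu\ge c_0|z|$. Let $(x_1,t_1)\in\Gamma\cap\mathscr C_{1/2}$, with $x_1=(y_1,0)$, and suppose that $g:=\nabla\tau(y_1)$ satisfies $|g|\le1$. Let $0<s\le R\le\frac14$ and $t_0=t_1-s^2$.*

*Let $m$ be even in $z$, with $\|m\|_{C^3}\le L$ on $\overline{B_R(x_1)}\times[t_1-2s^2,t_1]$. Assume that $u$ is $C^1$, and $\|u-zm\|_{C^1}\le\varepsilon$, on*
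$$\big(\overline{B_R(x_1)}\cap\{z\ge0\}\big)\times[t_0-\tfrac{s^2}4,\ t_0+\tfrac{s^2}4].$$

*There are $c,C>0$, depending only on $n,L,c_0$, with the following property. If $\varepsilon+e^{-cR^2/s^2}\le cs^4$, then there is $\bar y\in\overline{B'_R(y_1)}$ at which $P:=-m(\cdot,0,t_1)$ satisfies*
$$|\nabla P(\bar y)|\le C(R^2+|g|),\qquad|P(\bar y)|\le CR\,(R^2+|g|).$$

*Proof.* Set $\sigma=s^3$, and define $F:\overline{B_R(x_1)}\to\mathbb R^n\times\mathbb R$ by
$$F=\Big(\nabla_ym+g\,\partial_tm,\ \ (x-x_1)\cdot\nabla m-2s^2\partial_tm-2m\Big)\Big|_{t=t_0}.$$

*Step 1: The convex hull of the image of $F$ comes within $2L\sigma$ of the origin.* If not, there is a unit vector $(e,\beta)$ with $(e,\beta)\cdot F\ge2L\sigma\ge2\sigma\,\partial_tm$ throughout the ball. For small $\kappa>0$ and $h\in\{\sigma,2\sigma\}$, consider the solutions
$$u^h_\kappa(x,t)=e^{-3\beta\kappa}\,u\Big(x_1+e^{\beta\kappa}(x-x_1)+\kappa(e,0),\ \ t_1+e^{2\beta\kappa}(t-t_1)+\kappa(e\cdot g-h)\Big).$$
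At time $t_0$ and for $z\ge0$,
$$\partial_\kappa u^{2\sigma}_\kappa\big|_{\kappa=0}\ \ge\ z\big((e,\beta)\cdot F-2\sigma\,\partial_tm\big)-C\varepsilon\ \ge\ -C\varepsilon .$$
Thus $(u-u^{2\sigma}_\kappa)_+\le\kappa\,(C\varepsilon+o(1))$ on $B_{R/2}(x_1)\times\{t_0\}$, as $\kappa\to0$. This function is subcaloric and bounded by $C\kappa$, so (2.1) applies to it.

Also $u^\sigma_\kappa-u_\kappa^{2\sigma}\ge\frac{c_0}2\sigma\kappa|z|$. Hence, in $B_{R/4}(x_1)\times[t_0,t_1+s^2]$,
$$\frac{u-u^\sigma_\kappa}{\kappa}\le C\big(\varepsilon+e^{-cR^2/s^2}\big)+o(1)-\frac{c_0}2s^3|z| .$$
Lemma 2.1 with $\ell=s/4$ gives $u^\sigma_\kappa(x_1,t)\ge u(x_1,t)>0$ for $t_1<t<t_1+s^2$ and all small $\kappa$. Letting $t\downarrow t_1$, we get
$$\tau(y_1+\kappa e)\le\tau(y_1)+\kappa\,(e\cdot g-\sigma).$$
This contradicts the differentiability of $\tau$ at $y_1$.

*Step 2: The barycenter.* By Step 1, there is a probability measure $\nu$ on $\overline{B_R(x_1)}$ with $|\int F\,d\nu|\le2LR^3$. Since $F$ is even in $z$, we may take $\nu$ even in $z$. Its barycenter is then $\bar x=(\bar y,0)$.

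Let $\psi=m(\cdot,t_1)$. Taylor expansion in time gives
$$F=\big(\nabla_y\psi+O(R^2+|g|),\ \ (x-x_1)\cdot\nabla\psi-2\psi+O(R^3)\big).$$
As $\int\partial_z\psi\,d\nu=0$, it follows that
$$\Big|\int\nabla\psi\,d\nu\Big|\le C(R^2+|g|),\qquad\Big|\int\big((x-x_1)\cdot\nabla\psi-2\psi\big)\,d\nu\Big|\le CR^3.$$
Since $\nabla\psi(\bar x)=\int\nabla\psi\,d\nu+O(R^2)$, the first claim follows.

For the second claim, the quadratic terms cancel in the expansion
$$(x-\bar x)\cdot\nabla\psi(x)-2\psi(x)=-2\psi(\bar x)-(x-\bar x)\cdot\nabla\psi(\bar x)+O(R^3).$$
Integrating gives $2\psi(\bar x)=(\bar x-x_1)\cdot\int\nabla\psi\,d\nu+O(R^3)$, which finishes the proof. ∎

### 3.2. Local minima of the melting time

*Proof of Theorem 1.2.* After translating and rescaling, $(y_0,t_0)=(0,0)$, $u$ is defined in $\mathscr C_4$, and $\tau\ge0$ in $D=B_1'$. Write $m=m_D$ and $A=A_D$.

For $t\le0$ we have $u=zm$ in $\{z\ge 0\}$. Hence $P_0:=\mu(\cdot,0)=A(\cdot,0)$ is analytic and nonnegative. By (P1), $\partial_tA\le-c_0/2$ near the origin.

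We first check that $\{\tau=0\}=\{P_0=0\}$ near $0$. If $\tau(y)=0$, then $P_0(y)=0$, because $\mu$ is continuous and vanishes off $\Lambda$. If $\tau(y)>0$, then for small $t>0$, (2.3) gives
$$0\le\mu(y,t)\le A(y,t)\le P_0(y)-c_0t/2,$$
so $P_0(y)>0$.

By the Łojasiewicz inequality [Łoj65], $|\nabla P_0|\ge cP_0^{\vartheta}$ near $0$ for some $\vartheta\in(\frac12,1)$. Fix $0<\beta<\min\{\frac16,\ \vartheta-\frac12,\ \frac{1-\vartheta}2\}$.

Let $y_1$ be close to $0$, with $t_1=\tau(y_1)>0$. We may assume that $g=\nabla\tau(y_1)$ satisfies $|g|\le t_1^\vartheta$. Apply Lemma 3.1 with $s^2=2t_1$, $R=t_1^{1/2-\beta}$ and $\varepsilon=0$. Since $R(R^2+|g|)=o(t_1)$, the point $\bar y$ satisfies
$$P_0(\bar y)\ge A(\bar y,t_1)+\tfrac{c_0}2t_1\ge\tfrac{c_0}4t_1,\qquad|\nabla P_0(\bar y)|\le C\big(t_1^{1-2\beta}+|g|\big).$$
As $1-2\beta>\vartheta$, we conclude that $|g|\ge ct_1^\vartheta$.

Thus the critical points of $\tau$ near $0$ are exactly its zeros, and these are the zeros of $P_0$. ∎

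## 4. The singular set near a cubic point

### 4.1. The thickness series

Let $0\in\Gamma_3$. After a fixed rescaling, $u$ is defined in $\mathscr C_4$ and $\tau(y)\ge-|y|^{2+\eta}$ in $B_1'$. For $0<\rho\le1$, write $w_\rho,U_\rho,m_\rho,A_\rho$ for the functions of Section 2.4 with $D=B'_\rho$. Set
$$\mathcal N_\rho=\overline{B_{\rho/2}}\times[-\rho^2,2\rho^{2+\eta}].$$

Seen from $\mathcal N_\rho$, a source at $\tilde y$ with $|\tilde y|\ge\rho$ is at distance at least $|\tilde y|/2$. It has been active for a time at most $3|\tilde y|^{2+\eta}$. So (2.2) gives
$$\|U_\rho-U_{\rho'}\|_{C^i(\mathcal N_\rho)}\le C_i\exp\big(-c(\rho')^{-\eta}\big)\qquad\text{for }\rho\le\rho'\le1 .$$
Taking $\rho'=1$, we see that $m_\rho$ is bounded in $C^i(\mathcal N_\rho)$, uniformly in $\rho$, for every $i$. Moreover, the Taylor coefficients of $A_\rho$ at the origin converge as $\rho\to0$ to those of a formal series $\widehat A$, with errors $O(\rho^\infty)$.

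We have $A_\rho=\mu$ for $t\le-\rho^{2+\eta}$. Hence the coefficients of $\widehat A$ are the limits of the Taylor coefficients of $\mu$ at $(0,t)$ as $t\uparrow0$. In particular $\widehat P=\widehat A(\cdot,0)$.

By (P4) and boundary estimates in $Q_r\cap\{t<-r^2/4\}$, the series $\widehat A$ equals $q(y)-at$ plus terms of parabolic degree at least $3$. So for small $\rho$, with $c_1=\min\{1,c_0/2\}$,
$$\partial_tA_\rho\le-c_1,\qquad D_y^2A_\rho\ge-C\rho,\qquad A_\rho\ge-C\rho^{2+\eta}\qquad\text{on }\mathcal N_\rho\cap\{z=0\}.\tag{4.1}$$
The last bound holds because $A_\rho=\mu\ge0$ for $t\le-\rho^{2+\eta}$.

### 4.2. Localization of singular points

The next result applies to all nearby singular points, quadratic or cubic.

**Proposition 4.1.** *Let $\rho$ be small, and let $(y_1,t_1)\in\Sigma$ with $|y_1|\le\rho/4$ and $|t_1|\le\rho^{2+\eta}$. Then*
$$|A_\rho(y_1,t_1)|+|\nabla_yA_\rho(y_1,t_1)|\le\exp(-\rho^{-\eta/3}).$$

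*Proof.* We drop the index $\rho$ and write $x_1=(y_1,0)$. Set $P=A(\cdot,t_1)$, $\lambda=\rho^{\eta/2}$ and $r_*=\exp(-2\rho^{-\eta/3})$. Let $r$ be the smallest number with $r\ge r_*$ such that
$$P(y)\ge-r^2-\lambda|y-y_1|^2\qquad\text{for }|y|\le\rho/2.\tag{4.2}$$
By (4.1), $r^2\le C\rho^{2+\eta}$. Define
$$R=\frac r{2\sqrt\lambda}\le C\rho^{1+\eta/4},\qquad s^2=\frac{4r^2}{c_1},\qquad t_0=t_1-s^2,\qquad t_2=t_0+\frac{s^2}4 .$$

*Step 1: The holes are negligible in $B_{2R}(x_1)$ up to time $t_2$.* By (4.1) and (4.2), for $-\rho^2\le t\le t_2$ and $|y|\le\rho/2$,
$$A(y,t)\ge2r^2+c_1(t_2-t)-\lambda|y-y_1|^2.\tag{4.3}$$
Let $|y_2-y_1|\le2R$. If $A(y,t)<0$, then (4.3) gives $|y-y_1|\ge\sqrt8R$. Hence $|y-y_2|\ge|y-y_1|/4$, and so $t_2-t\le C\lambda|y-y_2|^2$.

Apply Duhamel's formula and (2.3) to $\zeta w$, where $\zeta\in C_c^\infty(B_{\rho/2})$ is a standard cutoff equal to $1$ in $B_{3\rho/8}$. Since $w$ vanishes for $t\le-\rho^{2+\eta}$, the cutoff terms contribute at most $Ce^{-c\rho^{-\eta}}$ in $B_{2R}(x_1)$.

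On the support of $A_-$, half of the Gaussian exponent gives a factor $e^{-c/\lambda}$. The rest of the heat kernel has bounded integral over $\{z=0\}$ on bounded time intervals. Therefore, for small $\rho$,
$$0\le w\le Ce^{-c/\lambda}\le r^{20}\qquad\text{in }B_{2R}(x_1)\text{ for }t\le t_2 .$$

*Step 2: Averaging.* By (4.3), $A\ge r^2$ in $B'_{2R}(y_1)\times[t_0-s^2,t_2]$. So in $B_{2R}(x_1)$, at these times,
$$u\le r^{20}-r^2|z|+C|z|^3.$$
Lemma 2.1, with $\ell$ a small multiple of $r$, shows that $f=0$ in $B'_{3R/2}(y_1)\times[t_0-s^2/2,t_2]$.

Boundary estimates for the heat equation now give $\|u-zm\|_{C^1}=\|w\|_{C^1}\le Cr^{18}$ on the set required in Lemma 3.1. Also $R^2/s^2=c_1/(16\lambda)$, and $\nabla\tau(y_1)=0$. So that lemma provides $\bar y\in\overline{B_R'(y_1)}$ with
$$|\nabla P(\bar y)|\le CR^2,\qquad|P(\bar y)|\le CR^3.\tag{4.4}$$

*Step 3: Conclusion.* By (4.4) and $D^2P\ge-C\rho$, for $|y|\le\rho/2$ we have
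$$-P(y)\le CR^3+CR^2|y-\bar y|+C\rho|y-\bar y|^2\le C\rho R^2+C\rho|y-y_1|^2\le\tfrac12r^2+\lambda|y-y_1|^2.$$
The last inequality uses $\rho/\lambda\to0$. By the minimality of $r$, this forces $r=r_*$. Then (4.4) gives $|P(y_1)|+|\nabla P(y_1)|\le CR=Cr_*\lambda^{-1/2}$, which proves the claim. ∎

### 4.3. Points of finite type

**Lemma 4.2.** *Let $P$ be a smooth function with Taylor series $\widehat P$. Suppose that $|\nabla P(y)|\ge c|y|^N$ on a set $E\subset\mathbb R^n$. Then, near the origin, the origin is the only possible singular point $(y,t)$ with $y\in E$.*

*Proof.* We may take $N$ to be an integer. An analytic function $F$ with $F(0)=0$ satisfies $|F(y)|\le C|y||\nabla F(y)|$ near $0$ [BŁ71]. Applying this to the Taylor polynomial of $P$ of degree $N+1$, we get $|P|\le C|y||\nabla P|$ on $E$ near $0$.

Let $(y_1,t_1)\ne0$ be a nearby singular point with $y_1\in E$. Set $\rho=\max\{4|y_1|,\,|t_1|^{1/(2+\eta)}\}$. On $B'_{\rho/2}$, the functions $A_\rho(\cdot,0)$ and $P$ differ by $O(\rho^\infty)$ in $C^1$. So Proposition 4.1 and (4.1) give
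$$|t_1|\le C|P(y_1)|+O(\rho^\infty),\qquad|\nabla P(y_1)|\le C|t_1|+O(\rho^\infty).$$
Combining these with $|P|\le C|y||\nabla P|$, we get $|\nabla P(y_1)|=O(\rho^\infty)$. Hence $|y_1|+|t_1|=O(\rho^\infty)$. For small $\rho$ this contradicts the definition of $\rho$. ∎

### 4.4. Counting cubic times

*Proof of Theorem 1.5.* By (P4), the constants above are uniform for centers in $\Gamma_3\cap K$. Given a small $\varepsilon$, choose $\rho$ with $\exp(-\rho^{-\eta/3})=\varepsilon$. Cover $\Gamma_3\cap K$ by $C\rho^{-n-3}$ open boxes centered at cubic points, with half-sides $\theta\rho$ in $y$ and $\rho^3$ in $t$. Here $\theta$ is a small dimensional constant.

Fix one box, centered at $0$, and write $A=A_\rho$. Since $U_\rho$ is bounded and caloric in $B_\rho\times(-1,1)$, in the box we have
$$|\partial_y^\beta\partial_t^iA|\le(C/\rho)^{|\beta|+2i+1}\,(|\beta|+2i)!\,.$$
Let $\Pi$ be the Taylor polynomial of $A$ of degree $N=\lceil4|\log\varepsilon|\rceil$. Since $N\rho\to0$, Taylor's formula gives
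$$|A-\Pi|+|\nabla_y(A-\Pi)|\le C\rho^{-2}2^{-N}\le\varepsilon .$$
By Proposition 4.1, the singular points in the box lie in its semialgebraic subset $E=\{|\Pi|<3\varepsilon,\ |\nabla_y\Pi|<3\varepsilon\}$.

We use the following form of the Yomdin–Gromov lemma [BN19, Theorem 1]. A subset of a unit cube in $\mathbb R^{n+1}$, defined by polynomial conditions of total degree $O(N)$, is the union of the images of $N^{C_n}$ maps from open unit cubes with $C^1$ norm at most $1$.

Two points in one such image are joined by a curve in $E$ of length at most $C$. On $E$ we have $|A|,|\nabla_yA|\le4\varepsilon$, so the function $t-A/\partial_tA$ has space-time gradient $O(\varepsilon)$. It also differs from $t$ by $O(\varepsilon)$. Hence $t$ oscillates by at most $C\varepsilon$ on each image.

In total we need $C\rho^{-n-3}N^{C_n}$ intervals of length $\varepsilon$. Since $\rho^{-1}=|\log\varepsilon|^{3/\eta}$, the theorem follows. ∎

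## 5. Unique continuation at flat cubic points

**Proposition 5.1.** *If $0\in\Gamma_3$ is flat, then $\tau$ has a local minimum at $0$.*

Only times $t\le0$ matter in this section. Write $y=(y',y'')$, so that $q=q(y')$ is positive definite in $y'$. If $j=n$, the variable $y'$ is absent.

The rescalings $u_r=r^{-3}u(rx,r^2t)$ converge to $p$ in $Q_8$, and the origin is flat for each of them. The *age of the holes* of $u_r$ is
$$H_r(y):=r^{-2}\big(-\tau(ry)\big)_+\le r^\eta|y|^{2+\eta}.$$
For an exponent $M\ge4$ to be fixed below, set $\omega(y)=(|y''|-1)_+^M$.

**Lemma 5.2.** *There are $M$ and $r_0>0$ such that, if $r\le r_0$ and $0<\varepsilon\le r^\eta$, then*
$$H_r\le\max\{\varepsilon|y|^{2+\eta},\ \omega\}\ \text{ in }B_4'\qquad\Longrightarrow\qquad H_r\le\max\{\varepsilon^2,\ \omega\}\ \text{ in }B_4' .$$

*Proof.* We work with $u_r$ and write $H=H_r$. The symbol $o(1)$ refers to $r\to0$, uniformly in $\varepsilon$.

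Since $u_r\to p$, Lemma 2.1 shows that $H=0$ where $|y'|\ge\frac18$, if $r$ is small. Let $\delta=(64\varepsilon)^{1/M}$. If $|y''|\ge1+\delta$, then $\omega\ge64\varepsilon$ and the conclusion is immediate. So it suffices to prove that $H\le\varepsilon^2$ when $|y'|\le\frac18$ and $|y''|\le1+\delta$.

Set $D=B_3'\cap\{|y''|<1+5\delta\}$ and $P=A_D(\cdot,0)$. The hypothesis gives
$$H(y)\le C\varepsilon|y|^{2+\eta}\qquad\text{in }D.\tag{5.1}$$

*Step 1: Uniform bounds.* The caloric functions $U_{B_3'}$ converge to the odd extension of $p|_{\{z>0\}}$. The convergence holds with all derivatives, on a fixed complex neighborhood of $\overline{B_2'}$ in the variable $y$.

Let $y$ belong to $\mathcal B=\{|y'|\le1,\ |y''|\le1+4\delta\}$, and put $e(y)=1+5\delta-|y''|$. A source $\tilde y\in B_3'\setminus D$ lies at a distance $d\ge e(y)\ge\delta$ from $y$. It satisfies $|\tilde y''|-1\le5d$, and hence
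$$H(\tilde y)\le\min\{(5d)^M,\ 64r^\eta\}.$$
By (2.2), every derivative of $U_D-U_{B_3'}$ is therefore $o(1)$ on the complex ball of radius $e(y)/4$ about $y$.

We draw two conclusions. First, over $\mathcal B$, for $|z|\le1$ and $-1\le t\le0$, the function $m_D$ is bounded in $C^3$ and $\partial_tA_D\le-a/2$. Second, $P-q=o(1)$ in $C^2$ on the complex ball of radius $c\,e(y)$ about each $y\in\mathcal B$.

By the holomorphic implicit function theorem, the function
$$G(y''):=\min_{|y'|\le1}P(y',y'')=\operatorname{red}P(y'')$$
extends holomorphically to the ball of radius $c\,e(y)$ about each real $y''$ with $|y''|\le1+4\delta$, and $|G|\le C$ there. The constant $c$ in these radii does not depend on $M$.

*Step 2: Smallness near the origin.* Let $c_\beta$ be the Taylor coefficients of $P$ minus those of the thickness series of $u_r$. The latter series is the limit of the Taylor series of $A_{B'_\rho}(\cdot,0)$ as $\rho\to0$. So the $c_\beta$ are produced by the sources in $D$.

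For a source $\tilde y$, use (2.2), (5.1) and Cauchy's estimate on the complex ball of radius $|\tilde y|/4$. This gives
$$|c_\beta|\le\sup_{0<d\le3}\,(C/d)^{|\beta|+n+4}\exp(-cd^{-\eta}/\varepsilon).$$
Since $\log(1/d)\le d^{-\eta}/\eta$, there is $c'>0$ such that
$$|c_\beta|\le C^{|\beta|+1}e^{-c/\varepsilon}\qquad\text{for }|\beta|\le N:=\lfloor c'/\varepsilon\rfloor .$$
Hence the polynomial $\Pi=\sum_{|\beta|\le N}c_\beta y^\beta$ is $O(e^{-c/\varepsilon})$ on a fixed complex ball.

The function $P-\Pi$ has the same $N$-jet as the thickness series. By flatness, $\operatorname{red}(P-\Pi)$ vanishes to order $N$ at $0$. It is bounded and holomorphic on a fixed ball, so by the Schwarz lemma it is $O(2^{-N})$ on the half ball. It differs from $G$ by $O(e^{-c/\varepsilon})$. Thus $|G|\le Ce^{-c/\varepsilon}$ on a fixed complex ball about $0$.

*Step 3: Propagation of smallness.* Restrict $G$ to complex lines through $0$ with real direction. Each real point with $|y''|\le1+3\delta$ is joined to $0$ by a chain of at most $C\log(1/\delta)$ discs, with radii proportional to $e(y)$. The three circles theorem gives
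$$|G(y'')|\le C\exp(-c\,\delta^{C_0}/\varepsilon)\qquad\text{for }|y''|\le1+3\delta,$$
where $C_0$ does not depend on $M$. Fix $M=\max\{4,2C_0\}$. Then $\delta^{C_0}\ge\sqrt\varepsilon$ and $\delta^2\ge\sqrt\varepsilon$. In particular $|G|\le\varepsilon^3$ for small $r$.

*Step 4: Conclusion.* For $|y'|\le1$, $|y''|\le1+3\delta$ and $-1\le t\le-\varepsilon^2/2$, we have
$$A_D(y,t)\ge G(y'')+\tfrac a2|t|\ge\tfrac a4|t| .$$
By (2.3), $w_D$ is subcaloric over this set. By (5.1), it vanishes for $t\le-C\varepsilon$. So (2.1), on balls of radius $\delta$, gives
$$w_D\le Ce^{-c\delta^2/\varepsilon}\le\varepsilon^{10}$$
for $|y'|,|z|\le\frac12$, $|y''|\le1+2\delta$ and $t\le-\varepsilon^2/2$.

In this region, for $-1\le t\le-\varepsilon^2$, we therefore have $u_r\le\varepsilon^{10}-\frac a4\varepsilon^2|z|+C|z|^3$. Lemma 2.1 with $\ell=\varepsilon^2$ yields $u_r(y,0,-\varepsilon^2)=0$ for $|y'|\le\frac18$ and $|y''|\le1+\delta$. That is, $H(y)\le\varepsilon^2$ there. ∎

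*Proof of Proposition 5.1.* Decrease $r_0$ so that $r_0^\eta\le1/128$. Let $\varepsilon\in[0,r_0^\eta]$ be the smallest number such that
$$H_{r_0}\le\max\{\varepsilon|y|^{2+\eta},\ \omega\}\qquad\text{in }B_4'.$$
Suppose that $\varepsilon>0$. We show that the same bound holds with $\varepsilon/2$.

For $|y|\ge\frac14$ this follows from Lemma 5.2, because $\varepsilon^2\le\frac\varepsilon2|y|^{2+\eta}$ there.

For $0<|y|=\rho<\frac14$, we have $H_{\rho r_0}(\xi)\le\varepsilon\rho^\eta|\xi|^{2+\eta}$ in $B_4'$. Apply Lemma 5.2 at scale $\rho r_0$, and evaluate at $\xi=y/\rho$, where $\omega(\xi)=0$. We obtain
$$H_{r_0}(y)\le\rho^2(\varepsilon\rho^\eta)^2\le\tfrac\varepsilon2|y|^{2+\eta}.$$

This contradicts the minimality of $\varepsilon$. Hence $\varepsilon=0$, and $H_{r_0}=0$ in $B_1'$. ∎

## 6. Proof of the main results

### 6.1. Quadratic points

**Lemma 6.1.** *Let $0\in\Gamma_2$ have blow-up $p$, and let $\sigma>0$. There is $r>0$ such that $f$ is convex in the direction $e$ on $B_r'\times(-r^2,0]$, for every unit vector $e\in\mathbb R^n$ with $p(e,0)\ge\sigma$.*

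*Proof.* Let $\tilde u=r^{-2}u(rx,r^2t)$. For small $h$, set
$$v=h^{-2}\big(2\tilde u(x,t)-\tilde u(x+he,t)-\tilde u(x-he,t)\big).$$
This function is subcaloric off $\Lambda(\tilde u)$ and nonpositive on it. By (P3), $v\le C$ in $Q_4$.

Given $\delta>0$, for small $r$ interior estimates give $v\le-\sigma$ in $Q_4\cap\{|z|\ge\delta\}$. So $v_+$ is a bounded subcaloric function supported in $\{|z|\le\delta\}$. The $L^1$–$L^\infty$ estimate gives $v\le C\delta$ in $Q_2$. Hence $v\le C\delta-\frac\sigma2|z|$ in $Q_2$.

For small $\delta$, Lemma 2.1 with $\ell=1$ gives $v\le0$ on $Q_1\cap\{z=0\}$. ∎

**Proposition 6.2.** *Let $(y_0,t_0)\in\Gamma_2$ have blow-up $p$.*

1. *If $p(\cdot,0)$ is positive definite, the point is isolated in $\Sigma$. This is always the case when $n=1$.*
2. *If $u$ is rotationally symmetric and $y_0\in\mathbb Re$ with $|e|=1$, then no other nearby singular point lies over the line $\mathbb Re$.*

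*Proof.* In case (2), $p(\cdot,0)$ is a positive multiple of $(y\cdot e)^2$ if $y_0\ne0$, and of $|y|^2$ if $y_0=0$. So $p(e,0)>0$.

Let $(y_1,t_1)$ be another nearby singular point, with $y_1\in\mathbb Re$ in case (2). Then $y_1\ne y_0$, since $\Gamma$ is a graph. The point is quadratic, since $\Gamma_3$ is closed.

The expansion in (P3) gives $f(y_1,t_0)>0$, so $t_1<t_0$. Thus the slice of $\Lambda$ at time $t_1$ contains both $y_1$ and a neighborhood of $y_0$.

We now apply Lemma 6.1. In case (1), the slice is convex near $y_0$. In case (2), it contains the segment $[y_0,y_1]$, and hence the shell or ball swept out by rotating it. In both cases it contains a truncated open cone with vertex $y_1$. This is impossible at a quadratic point. ∎

### 6.2. Conclusion

*Proof of Theorem 1.3.* Part (1) is Lemma 4.2, with $E$ a neighborhood of $0$.

For part (2), Proposition 5.1 and Theorem 1.2 show that $\Sigma$ is locally the zero set, in $\{t=t_0\}$, of the analytic function $P_0=\mu(\cdot,t_0)$. Its Taylor series is $\widehat P$, so $\operatorname{red}P_0\equiv0$. The zero set is therefore the graph of the analytic map that sends $y''$ to the minimum point of $P_0(\cdot,y'')$.

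For the last assertion, a point with $j=0$ is of finite type. Suppose that $j=1$ and the point is not flat, so that $\operatorname{red}\widehat P$ has a finite order $k$. Let $P$ be smooth with Taylor series $\widehat P$, and let $\gamma(y'')$ be the minimum point of $P(\cdot,y'')$. Then
$$|\nabla P|\ge c\big(|y'-\gamma(y'')|+|y''|^{k-1}\big),$$
so the point is of finite type. ∎

**Lemma 6.3.** *If $\widehat P=0$ at some cubic point $(y_0,t_0)$, then $\Gamma=B_1'\times\{t_0\}$.*

*Proof.* Let $O$ be the interior of $\{y\in B_1':(y,t_0)\in\Gamma\}$. By Theorem 1.3(2) with $j=n$, we have $y_0\in O$.

If $O\neq B_1'$, there are an open ball $B\subset O$ and a point $y_1\in\partial B\cap\partial O\cap B_1'$. The melting time is constant on $B$ and is $C^1$. So all points of $B\times\{t_0\}$ are singular, and so is $(y_1,t_0)$. The latter is the vertex of a cone contained in its slice of $\Lambda$, so it is cubic.

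Apply Proposition 4.1, centered at $(y_1,t_0)$, to the points of $B\times\{t_0\}$. It shows that a smooth function whose Taylor series is the thickness series at $(y_1,t_0)$ vanishes to infinite order at $y_1$ along $B$. A nonzero homogeneous polynomial cannot vanish on a half-space, so this series is zero. Then $y_1\in O$, a contradiction.

Thus $O=B_1'$. The claim follows from (P2) and monotonicity in time. ∎

*Proof of Theorem 1.4.* By [CCT26, Theorem 1.4], $\dim_{\rm par}(\Sigma\setminus\Sigma^\infty)\le n-1$. The set $\Sigma^\infty$ is defined in [CCT26, Section 10]. It consists of the cubic points at which every term of the backward expansion of $\partial_zu|_{z=0}$ vanishes at the time of the point.

That expansion is $-\widehat A$, so $\Sigma^\infty$ is the set of cubic points with $\widehat P=0$. By Lemma 6.3, it is empty unless $\Gamma=B_1'\times\{t_0\}$. ∎

*Proof of Theorem 1.1.* If $\Gamma=B_1'\times\{t_0\}$, there is one singular time. So assume that this is not the case. By Lemma 6.3, $\widehat P\neq0$ at every cubic point.

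Let $(y_0,t_0)\in\Sigma$, and choose a unit vector $e$ with $y_0\in\mathbb Re$. We claim that no other nearby singular point lies over $\mathbb Re$. For quadratic points this is Proposition 6.2.

Suppose that the point is cubic. The restriction of $\widehat P$ to $\mathbb Re$ is nonzero. This is clear if $n=1$. In the symmetric case, each jet of the radial function $\mu(\cdot,t)$ at $y_0$ is a fixed linear function of the corresponding jet of its restriction to $\mathbb Re$. This relation passes to the limit $t\uparrow t_0$, so a zero restriction would give $\widehat P=0$.

The restriction therefore has a finite order $k\ge2$. A smooth $P$ with Taylor series $\widehat P$ then satisfies $|\nabla P(\zeta e)|\ge c|\zeta|^{k-1}$ for small $\zeta$. Lemma 4.2 proves the claim.

If $n=1$, we have shown that $\Sigma$ is discrete. In the symmetric case, every singular point near $(y_0,t_0)$ can be rotated to a nearby singular point over $\mathbb Re$. So near $(y_0,t_0)$, the set $\Sigma$ coincides with the sphere $\{|y|=|y_0|,\ t=t_0\}$. Since $\Sigma\cap K$ is compact, the theorem follows. ∎
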